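\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trace}{trace}
\newcommand{\F}{\mathcal{F}^k}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hh}{\widehat H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sparsistency in sparse PCA by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fantope projection and selection (FPS) estimates a sparse principal subspace by
solving a semidefinite program. Lei and Vu (2015) gave conditions under which
the solution is unique and selects exactly the relevant variables. We give a
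short proof of their theorem. Starting from an arbitrary dual solution, we keep
its block on the relevant variables and replace the other entries by completing
a square. A single inequality then yields the uniqueness, the rank and the
support of the estimator. The proof needs less than the original hypotheses:
the largest eigenvalue drops out of the upper bound on the penalty, and twice
as much correlation is allowed between relevant and irrelevant variables.
\end{abstract}

\section{Introduction}

Sparse principal components analysis (PCA) looks for directions of large
variance that involve few variables. When such directions exist, they can be
estimated in dimensions where ordinary PCA fails [\citet{JL}]. A standard
convex approach is the semidefinite relaxation of \citet{AEJL}, which
\citet{VCLR} extended from one eigenvector to a $k$-dimensional subspace under
the name \emph{Fantope projection and selection} (FPS). The method is called
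\emph{sparsistent} if it selects precisely the variables on which the subspace
depends.

\citet{AW} obtained the first result of this kind, for $k=1$ and a block
diagonal covariance matrix. The main theorem of \citet{LV} covers every $k$
and permits some correlation between relevant and irrelevant variables. Other
work treats neighboring problems. \citet{GWL} avoid the correlation condition
by changing the penalty. \citet{WBS} construct a dual certificate for $k=1$,
and \citet{LSH22,LSH23} treat $k=1$ with missing entries under different
conditions. As far as we know, the original proof of the theorem of \citet{LV}
has not been simplified.

That proof follows the primal--dual witness method [\citet{W}]. It solves a
support-restricted problem, aligns the resulting subspace with the true one by
an orthogonal matrix close to the identity, builds a dual variable from this
matrix and verifies the Karush--Kuhn--Tucker conditions. Uniqueness comes from
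a second, elastic net problem and the formula for projection onto the Fantope.
False negatives are handled with the help of an error bound from \citet{VCLR}.

The proof given here needs none of these steps. It perturbs the population
matrix in such a way that the estimated subspace becomes invariant. The
perturbation is written as a positive semidefinite matrix being subtracted,
plus two terms that are easy to control, so that the unwanted eigenvalues need
no separate analysis. The only outside results used are the minimax theorem and
the Courant--Fischer theorem.

Section~\ref{sec:prelim} sets up the problem. Section~\ref{sec:sparsistency}
states the results, derives the theorem of \citet{LV} from them and identifies
the ideas taken from earlier work. Section~\ref{sec:discussion} contains a
short discussion, and the proofs are in the Appendix.

\subsection*{Notation}
We write $\ip AB=\trace(A^TB)$, and $\|\cdot\|$ for the Euclidean norm of a
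vector or the spectral norm of a matrix. The Frobenius norm is $\|A\|_F$, the
sum of the absolute entries is $\|A\|_{1,1}$, the largest absolute entry is
$\|A\|_{\infty,\infty}$, and the largest Euclidean norm of a row is
$\|A\|_{2,\infty}$ (zero if there are no rows). Submatrices are denoted by
$A_{J_1J_2}$, and the $j$th row by $A_{j*}$. The eigenvalues of a symmetric
matrix are $\lambda_1(A)\ge\lambda_2(A)\ge\cdots$, and $A\preceq B$ means that
$B-A$ is positive semidefinite. Projectors are always orthogonal.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sparse principal subspaces}
Fix integers $1\le k<p$ and a symmetric $p\times p$ matrix $\Sigma$ with
eigenvalues $\lambda_j=\lambda_j(\Sigma)$. Let $\Pi$ be the projector onto the
span of its $k$ leading eigenvectors.

\begin{condition}[SPS]
The \emph{sparse principal subspace} condition of \citet{LV} holds with
support $J$ if
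\begin{equation}\tag{SPS}\label{SPS}
\delta:=\lambda_k-\lambda_{k+1}>0
\qquad\text{and}\qquad \supp(\diag(\Pi))=J.
\end{equation}
\end{condition}

Put $s=|J|\ge k$. The matrix $\Pi$ commutes with $\Sigma$ and, being positive
semidefinite, vanishes outside $J\times J$.

\subsection{Input matrix accuracy}
We observe a symmetric matrix $S$, whose error is measured by
\[
w:=\|S-\Sigma\|_{\infty,\infty}.
\]
Theorem~\ref{thm:det} treats $S$ as fixed. Theorem~\ref{thm:prob} assumes that
$S$ is random and that, for some $\sigma>0$,
\begin{equation}\label{eq:tail}
\mathbb P\Bigl(w\ge\sigma\sqrt{\log p/n}\Bigr)\le 2p^{-2}.
\end{equation}
The usual example is the sample covariance of $n\ge\log p$ independent
sub-Gaussian observations, with $\sigma$ of order $\lambda_1$
[\citet{LV}, Example~1].

\subsection{Fantope projection and selection}
Given a penalty $\rho>0$, an FPS estimator $\Hh$ is a maximizer of
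\begin{equation}\label{eq:fps}
f(H):=\ip SH-\rho\|H\|_{1,1}
\quad\text{over}\quad
\F:=\{H:0\preceq H\preceq I,\ \trace(H)=k\}.
\end{equation}
The maximum $f^*$ is attained because $\F$ is compact. As in \citet{AEJL}, we
write the objective as a minimum over a box:
\begin{equation}\label{eq:box}
f(H)=\min_{A\in\A}\ip AH,
\qquad
\A:=\{A=A^T:\|A-S\|_{\infty,\infty}\le\rho\}.
\end{equation}
For a bilinear function on a product of two nonempty compact convex sets, the
max--min and the min--max are attained and equal [the minimax theorem; see
\citet{Sion}]. Hence there is a \emph{dual solution}, that is, a matrix
$A_0\in\A$ with
\begin{equation}\label{eq:dual}
\ip{A_0}H\le f^*\qquad\text{for all }H\in\F.
\end{equation}

The Courant--Fischer theorem [\citet{HJ}] states that $\lambda_j(M)$ is the
maximum, over $j$-dimensional subspaces, of the minimum of $x^TMx$ over unit
vectors $x$ in the subspace. In particular, $M\preceq N$ implies
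$\lambda_j(M)\le\lambda_j(N)$. We also use the following classical inequality
[\citet{Fan}, \citet{OW}], whose two-line proof is recalled in
Section~\ref{sec:other}.

\begin{lemma}[Ky Fan]\label{lem:fan}
If $M$ is symmetric and $H\in\F$, then
$\ip MH\le\lambda_1(M)+\dots+\lambda_k(M)$.
\end{lemma}

\section{Sparsistency}\label{sec:sparsistency}

The dependence between relevant and irrelevant variables is measured by
\[
\eta:=\|\Sigma_{J^cJ}\|_{2,\infty}.
\]

\begin{condition}[LCC]
The \emph{limited correlation condition} holds with constant $\alpha\in(0,1]$
if
\begin{equation}\tag{LCC}\label{LCC}
4s\eta/\delta\le1-\alpha.
\end{equation}
\end{condition}

This is the condition of the same name in \citet{LV}, with $4$ in place of
their $8$.

\subsection{Sparsistency of FPS}
We begin with the deterministic result, from which the probabilistic one
follows at once.

\begin{theorem}[Deterministic support recovery]\label{thm:det}
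Let $\Sigma$ satisfy \eqref{SPS}, and suppose that
\begin{equation}\label{eq:hyp}
\frac w\rho+\frac{4s\eta}\delta\le1
\qquad\text{and}\qquad
4\rho s<\delta.
\end{equation}
Then \eqref{eq:fps} has exactly one solution $\Hh$. It is a projector of rank
$k$, and $\supp(\diag(\Hh))\subseteq J$. This inclusion is an equality if
\begin{equation}\label{eq:lev}
\min_{j\in J}\sqrt{\Pi_{jj}}>4\rho s/\delta,
\end{equation}
or if there are signs $b_j\in\{-1,1\}$, $j\in J$, such that
\begin{equation}\label{eq:sign}
b_ib_j\Sigma_{ij}>2\rho\qquad\text{for all distinct }i,j\in J.
\end{equation}
\end{theorem}

Theorem~1 of \citet{LV} asserts the same uniqueness and support statements for
a covariance matrix $\Sigma$. In place of \eqref{eq:hyp} it assumes
\begin{equation}\label{eq:LVhyp}
\frac w\rho+\frac{8s\eta}\delta\le1
\qquad\text{and}\qquad
4\rho s\Bigl(1+\frac{8\lambda_1}\delta\Bigr)<\delta.
\end{equation}
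It keeps \eqref{eq:lev}, and in place of \eqref{eq:sign} it assumes
\begin{equation}\label{eq:LVsign}
\min_{i,j\in J}|\Sigma_{ij}|>2\rho
\qquad\text{and}\qquad
\rank(\sign(\Sigma_{JJ}))=1.
\end{equation}
Since $\lambda_1\ge0$, \eqref{eq:LVhyp} implies \eqref{eq:hyp}. Under
\eqref{eq:LVsign}, $\sign(\Sigma_{JJ})$ is a symmetric rank-one matrix of
signs with positive diagonal. It therefore equals $bb^T$ for a sign vector
$b$, which gives \eqref{eq:sign}. So Theorem~\ref{thm:det} contains their
theorem. Indefinite $\Sigma$ is discussed in Remark~\ref{rem:indef}.

\subsubsection*{False positive control}
Let $P$ project onto $k$ leading eigenvectors of the $J\times J$ block of the
dual solution $A_0$. Let $C$ equal $A_0$ on that block and $\Sigma$ elsewhere.
The range of $P$ fails to be invariant under $C$ only because of a residual
$R$ supported on $J^c\times J$. The rows of $R$ are small, since
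$\Sigma_{J^c*}\Pi=0$ and $P$ is close to $\Pi$. The proof rests on the identity
\[
C-R-R^T-\frac1tRR^T=C-\frac1t(tP+R)(tP+R)^T+tP,\qquad t>0.
\]
The left side shows that this matrix lies in $\A$ and leaves the range of $P$
invariant. The right side shows that, among all $H\in\F$, only $P$ maximizes
the inner product with it.

Several ingredients are borrowed. Canceling the noise outside $J\times J$ with
the dual variable goes back to \citet{AW}. \citet{LV} had the idea of moving
the cross block by an amount of order $\eta$ times the subspace error. Our
bound on that error is the argument of \citet{DK}, written out for the case at
hand. Reading off uniqueness from the spectrum of a dual solution is standard
[\citet{OW}; see \citet{WLLBG} for a recent use with the Fantope]. What we
believe to be new is the certificate displayed above, which is a form of Schur
complement, and its use to convert an arbitrary dual solution into one that
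identifies $\Hh$.

\subsubsection*{False negative control}
The bound on the subspace error needed for the certificate already shows that
\eqref{eq:lev} is sufficient. For \eqref{eq:sign} we follow \citet{LV} and use
Perron's argument.

\begin{theorem}[Sparsistency]\label{thm:prob}
Assume \eqref{SPS}, \eqref{LCC} and \eqref{eq:tail}. Suppose that
\begin{equation}\label{eq:n}
s\sqrt{\frac{\log p}n}<\frac{\alpha\delta}{4\sigma}
\qquad\text{and}\qquad
\rho=\frac\sigma\alpha\sqrt{\frac{\log p}n}.
\end{equation}
Then, on an event of probability at least $1-2p^{-2}$, the solution $\Hh$ is
unique and $\supp(\diag(\Hh))\subseteq J$. On the same event the inclusion is
an equality if \eqref{eq:lev} or \eqref{eq:sign} holds for this $\rho$.
\end{theorem}

\begin{proof}
On the event $\{w<\alpha\rho\}$, \eqref{LCC} gives the first inequality in
\eqref{eq:hyp}, and \eqref{eq:n} gives the second. Apply
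Theorem~\ref{thm:det}.
\end{proof}

\begin{remark}
Theorem~2 of \citet{LV} has the smaller bound
$\alpha\delta^2/[4\sigma(8\lambda_1+\delta)]$ in \eqref{eq:n}. Its two signal
conditions are \eqref{eq:lev} and a special case of \eqref{eq:sign}. It thus
follows from Theorem~\ref{thm:prob}, and the sufficient sample size is reduced
by the factor $(1+8\lambda_1/\delta)^2$. For sample covariances, $\lambda_1$
still enters through $\sigma$.
\end{remark}

\begin{remark}\label{rem:indef}
\citet{LV} remark that their results do not require $\Sigma\succeq0$.
Theorem~\ref{thm:det} holds for every symmetric $\Sigma$. Our derivation of
their statement from it used only that $\lambda_1\ge0$ and, under
\eqref{eq:LVsign}, that $\Sigma_{JJ}$ has positive diagonal. Both facts are
automatic for covariance matrices and are implicit in the original proof.
Neither can be omitted for indefinite $\Sigma$: Section~\ref{sec:other} gives
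a counterexample in each case.
\end{remark}

\section{Discussion}\label{sec:discussion}

The FPS estimator does not change when a multiple of the identity is added to
$S$. The hypotheses of Theorem~\ref{thm:det} are likewise unchanged when the
same multiple is added to $S$ and $\Sigma$, while \eqref{eq:LVhyp} is not.
In the original proof, $\lambda_1$ arises from bounding the change in
$\Sigma_{JJ}$ under a rotation. Here nothing is rotated.

The argument also makes uniqueness quantitative. By \eqref{eq:chain} below,
under the assumptions \eqref{SPS} and \eqref{eq:hyp},
\[
f(\Hh)-f(H)\ge(\delta/4-\rho s)\,\|H-\Hh\|_F^2\qquad\text{for all }H\in\F.
\]
So any feasible matrix with nearly optimal objective value, such as the output
of an iterative solver, is close to a projector supported in $J$.

\appendix
\section{Appendix: Technical proofs}

\subsection{Proof of Theorem~\ref{thm:det}}

Put
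\[
r=\rho-w,\qquad \varepsilon=(\rho+w)s,\qquad t=\delta/2-\varepsilon.
\]
By \eqref{eq:hyp},
\begin{equation}\label{eq:const}
0\le4\rho s\eta/\delta\le r,\qquad
\varepsilon\le2\rho s<\delta/2,\qquad
t>2\rho s-\varepsilon=rs\ge r.
\end{equation}
Take $A_0\in\A$ satisfying \eqref{eq:dual}. Let $\Delta$ equal $A_0-\Sigma$ on
$J\times J$ and zero elsewhere, and set $C=\Sigma+\Delta$. The entries of
$\Delta$ are at most $\rho+w$ in absolute value, so
$\|\Delta\|\le\|\Delta\|_F\le\varepsilon$.

\subsubsection{The candidate solution}
Let $\mu_1\ge\dots\ge\mu_k$ be the $k$ largest eigenvalues of $C_{JJ}$. Choose
corresponding orthonormal eigenvectors $v_1,\dots,v_k$, extend them by zeros
to $\mathbb R^p$, and put $P=\sum_{i=1}^kv_iv_i^T$. Every unit vector $x$ in
the range of $\Pi$ is supported in $J$ and has
$x^TCx\ge\lambda_k-\varepsilon$. By the Courant--Fischer theorem,
\begin{equation}\label{eq:mu}
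\mu_i\ge\lambda_k-\varepsilon>\lambda_{k+1}+\delta/2,\qquad 1\le i\le k.
\end{equation}

The vector $y_i=(I-\Pi)v_i$ is supported in $J$ and lies in the kernel of
$\Pi$. Since $Cv_i$ agrees with $\mu_iv_i$ on $J$,
\[
\mu_i\|y_i\|^2=y_i^TCv_i=y_i^T\Sigma y_i+y_i^T\Delta v_i
\le\lambda_{k+1}\|y_i\|^2+\|y_i\|\,\|\Delta v_i\|.
\]
Thus $\|y_i\|\le2\|\Delta v_i\|/\delta$ by \eqref{eq:mu}. Squaring and summing
over $i$ gives
\begin{equation}\label{eq:angle}
\|(I-\Pi)P\|_F\le2\|\Delta\|_F/\delta\le4\rho s/\delta.
\end{equation}

\subsubsection{Completing the square}
Let $R$ be the matrix $\Sigma P$ with its rows in $J$ replaced by zero. Then
$R$ vanishes outside $J^c\times J$, and
\begin{equation}\label{eq:R}
RP=R,\qquad R^Tv_i=0,\qquad Cv_i=\mu_iv_i+Rv_i.
\end{equation}
For $j\notin J$ we have $\Sigma_{j*}\Pi=\Pi_{j*}\Sigma=0$, so
$R_{j*}=\Sigma_{j*}(I-\Pi)P$. The nonzero rows of $(I-\Pi)P$ lie in $J$.
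Hence, by \eqref{eq:angle} and \eqref{eq:const},
\[
\|R\|_{2,\infty}\le\eta\,\|(I-\Pi)P\|_F\le r.
\]

Define
\[
A=C-R-R^T-\frac1tRR^T.
\]
On $J\times J$ this matrix equals $A_0$. On the two cross blocks its entries
differ from those of $\Sigma$ by at most $r$, and on $J^c\times J^c$ by at
most $r^2/t\le r$. Since $w+r=\rho$, we conclude that
\begin{equation}\label{eq:feas}
A\in\A\qquad\text{and}\qquad\ip AP=\ip{A_0}P.
\end{equation}

Now let $M=A-tP$. Because $RP=R$,
\[
M=C-\frac1t(tP+R)(tP+R)^T\preceq C\preceq\Sigma+\varepsilon I,
\]
and so $\lambda_{k+1}(M)\le\lambda_{k+1}+\varepsilon$. On the other hand,
\eqref{eq:R} gives $Mv_i=(\mu_i-t)v_i$, and \eqref{eq:mu} gives
\[
\mu_i-t>\lambda_{k+1}+\delta/2-t=\lambda_{k+1}+\varepsilon\ge\lambda_{k+1}(M).
\]
The numbers $\mu_1-t,\dots,\mu_k-t$ are therefore the $k$ largest eigenvalues
of $M$. By Lemma~\ref{lem:fan},
\begin{equation}\label{eq:top}
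\ip MH\le\ip MP\qquad\text{for all }H\in\F.
\end{equation}

\subsubsection{Uniqueness and false positive control}
Let $H\in\F$. Since $\|H\|_F^2\le\trace(H)=k$, we have
$\|H-P\|_F^2\le2(k-\ip PH)$. Using \eqref{eq:box}, \eqref{eq:top},
\eqref{eq:feas} and \eqref{eq:dual},
\begin{equation}\label{eq:chain}
\begin{aligned}
f(H)\le\ip AH&\le\ip MP+t\ip PH\\
&=\ip{A_0}P-t\,(k-\ip PH)\le f^*-\frac t2\|H-P\|_F^2.
\end{aligned}
\end{equation}
As $t>0$, every maximizer of $f$ equals $P$. Thus $\Hh=P$ is the only solution,
and it is a rank-$k$ projector that vanishes outside $J\times J$.

\subsubsection{False negative control}
Suppose that $P_{jj}=0$ for some $j\in J$. Then $Pe_j=0$, where $e_j$ is the
$j$th coordinate vector. We show that neither \eqref{eq:lev} nor
\eqref{eq:sign} can hold.

The squares of $\|\Pi(I-P)\|_F$ and $\|(I-\Pi)P\|_F$ both equal $k-\ip\Pi P$.
So \eqref{eq:angle} yields
\[
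\sqrt{\Pi_{jj}}=\|\Pi(I-P)e_j\|\le\|(I-\Pi)P\|_F\le4\rho s/\delta,
\]
which rules out \eqref{eq:lev}.

If \eqref{eq:sign} holds, the matrix $B=(b_ib_lC_{il})_{i,l\in J}$ has positive
off-diagonal entries, because $\|\Delta\|_{\infty,\infty}\le2\rho$. Its largest
eigenvalue is $\mu_1$, with unit eigenvector $x=(b_i(v_1)_i)_{i\in J}$, and
$x_j=0$. The vector $|x|$ of absolute values satisfies
$|x|^TB|x|\ge x^TBx=\mu_1$, so $B|x|=\mu_1|x|$. The $j$th coordinate of this
equation reads $\sum_{l\ne j}B_{jl}|x_l|=0$, which is impossible since
$x\neq0$. \qed

\subsection{Other proofs}\label{sec:other}

\begin{proof}[Proof of Lemma~\ref{lem:fan}]
Let $x_i$ be orthonormal eigenvectors of $M$ with eigenvalues
$\gamma_i=\lambda_i(M)$. The numbers $h_i=x_i^THx_i$ lie in $[0,1]$ and sum to
$k$. Hence
$\ip MH-k\gamma_k=\sum_i(\gamma_i-\gamma_k)h_i\le\sum_{i\le k}(\gamma_i-\gamma_k)$.
\end{proof}

\begin{proof}[Counterexamples for Remark~\ref{rem:indef}]
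These are not needed for the theorems. Both have $p=3$ and $k=1$, and they use
the input matrices
\[
S_1=\begin{pmatrix}-1.1&0.8&0\\0.8&-1.1&0\\0&0&-1\end{pmatrix},
\qquad
S_2=-\begin{pmatrix}1&2&1\\2&1&1\\1&1&1\end{pmatrix}.
\]

First take $S=\Sigma=S_1$, a shift of the toy example in \citet{LV}, and
$\rho=1$. Then $J=\{1,2\}$, $w=\eta=0$, $\lambda_1=-0.3$ and $\delta=0.7$. So
$1+8\lambda_1/\delta<0$ and \eqref{eq:LVhyp} holds. But
$f(H)\le-2.1(H_{11}+H_{22})-2H_{33}$, with equality at $e_3e_3^T$. Hence
$\Hh=e_3e_3^T$, a false positive.

Next take $S=S_2$ and $\Sigma=S+\rho(e_1e_3^T+e_3e_1^T)$, with $\rho>0$ small.
For $u=(1,-1,0)^T$ we have $Su=u$, and $S$ is negative definite on $u^\perp$.
The leading eigenvector of $\Sigma$ is therefore close to $u/\sqrt2$. If its
third coordinate were zero, it would be an eigenvector of the upper left
$2\times2$ block and so proportional to $u$, whereas $(\Sigma u)_3=\rho\ne0$.
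Thus $J=\{1,2,3\}$, $\eta=0$ and $w=\rho$. For small $\rho$ we have
$\lambda_1>0$, and \eqref{eq:LVhyp} and \eqref{eq:LVsign} hold. However,
$f(H)\le\ip{S-\rho uu^T}H\le1-2\rho$, and the second inequality is strict
unless $H=uu^T/2$. Since $f(uu^T/2)=1-2\rho$, we get $\Hh=uu^T/2$, which
misses the third variable.
\end{proof}

\end{document}
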